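\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathfrak R}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathbf T}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title{Algebraic Integrability of Macdonald Operators at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalykh proved that the Macdonald operators with $t=q^{-m}$, $m\in\Z$,
are algebraically integrable when $q$ is not a root of unity. We remove
this hypothesis for all reduced root systems and find the full algebra of
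commuting difference operators. The joint eigenvalue problem has rank one
at every point of the spectrum, and all quantum integrals deform with $q$,
exactly when the order of $q$ exceeds a weighted Coxeter number. We also
determine, for every root system, all multiplicities and every $q$, whether
the spectral ring is Cohen--Macaulay. When it is, it is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

At integer coupling the quantum Calogero--Moser problem has more integrals
than Liouville integrability requires. Together they form a ring of
quasi-invariants, and their common eigenfunction is a multivariable
Baker--Akhiezer function. This was discovered by Chalykh and Veselov
\cite{CV}. For the Macdonald difference operators with $t=q^{-m}$ the
corresponding theorem is due to Etingof and Styrkas \cite{ES} in type $A$
and to Chalykh \cite{Ch} in general. Chalykh constructs the Baker--Akhiezer
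function $\psi(x,z)$, proves its duality, and identifies the centralizer of
the Macdonald operators with a ring $\RR$ of $q$-quasi-invariants. His
standing assumption is that $q$ is not a root of unity.

The purpose of this paper is to describe what happens for an arbitrary
$q\in\C^\times$. Let $\ell\le\infty$ be the order of $q$. If $\ell$ is
finite, then the $\ell$-th powers of the shifts commute with the Macdonald
operators for a trivial reason. The problem is therefore to find all the
integrals and to decide how much of the usual picture survives.

After a gauge transformation one may assume that $0\le 2m_\alpha<\ell$ for
all roots $\alpha$. We show that the centralizer is then exactly $\RR$,
with scalars extended to the shift-invariant functions (Theorem
\ref{alg}). Its behaviour is governed by the number
$$
h(m)=\frac1n\sum_{\alpha\in R}m_\alpha\,,\qquad n=\operatorname{rank}R\,,
$$
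which for constant $m$ is $m$ times the Coxeter number. For $\ell>h(m)$ the
function $\psi(\cdot,z)$ is nonzero for every $z$, the eigenvalue problem
has rank one everywhere, and every element of $\RR$ deforms with $q$. For
$\ell\le h(m)$ each of these three statements is false (Theorem \ref{thr}).

Next we study the singularities of $\operatorname{Spec}\RR$. If the rank is
at least three and no $2m_\alpha+1$ equals $\ell$, then $\RR$ is
Cohen--Macaulay precisely when $\ell>h(m)$. The values $2m_\alpha+1=\ell$,
that is $t_\alpha^2=q$, are exceptional and lead to three further
thresholds, in types $B_n$, $C_n$ and $F_4$. Theorem \ref{cm} gives the
complete answer.

Let us compare this with earlier work. Chalykh and Etingof
\cite[Section 3]{CE} have already considered $\psi$ at roots of unity and
found its value at $x=\rho$, and our Section 3 overlaps with their results.
For ordinary quasi-invariants the Gorenstein property was conjectured by
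Feigin and Veselov \cite{FV} and proved by Etingof and Ginzburg \cite{EG}.
Braverman, Etingof and Finkelberg \cite[Theorem 6.2, Remark 6.4]{BEF}
proved that $q$-quasi-invariants are Cohen--Macaulay for all $q$ outside an
unspecified countable set; see also \cite{ER}. Wang \cite{W} found roots of
unity at which the $q$-deformation in type $A$ is not flat. For the ring of
quantum integrals, our results determine both exceptional sets exactly, in
all types. We do not treat the $BC_n$ and deformed systems of
\cite[Sections 6, 7]{Ch}.

Our method is local. Near each point, $\RR$ is described by congruences
modulo a set of roots. In the simplest cases these are the congruences
defining the equivariant cohomology of Hessenberg varieties \cite{DPS} and
of their twins \cite{AB}. One isotypic component is a module of logarithmic
derivations, as in \cite{AEFY}, and it supplies the obstructions. The idea
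of deducing freeness from rank two comes from Guillemin and Zara \cite{GZ}
and Yoshinaga \cite{Yo}.

Section 2 fixes notation and reduces the multiplicities. Sections 3 and 4
deal with the function $\psi$ and the centralizer. The threshold $h(m)$ is
established in Section 5. Section 6 is about the Cohen--Macaulay property,
and Section 7 settles the exceptional case $t_\alpha^2=q$.

\section{Macdonald operators for arbitrary $q$}

\subsection{Notations}
Let $R$ be a reduced irreducible root system of rank $n$, with Weyl group
$W$ and the usual lattices $Q\subset P$, $Q^\vee\subset P^\vee$. We fix
$q\in\C^\times$, of order $\ell\le\infty$, together with its logarithm, and
put $[a]=q^{a/2}-q^{-a/2}$. Our $q$ and $R$ correspond to $q^2$ and
$R^\vee$ in \cite{Ch}. For $W$-invariant integers $m_\alpha$ put
$$
\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha\,,\qquad
\rho^\vee=\frac12\sum_{\alpha>0}m_\alpha\alpha^\vee\,.
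$$
Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $-\alpha_0$ the highest
root, and $\sum_{i=0}^nb_i\alpha_i=0$ with $b_0=1$. The tables of root
systems show that
\begin{equation}\label{h}
h(m)=\sum_{i=0}^n b_im_{\alpha_i}\,.
\end{equation}
By its definition, $h(m)$ is the same for $R$ and for $R^\vee$.

The monomials $Z^\nu=q^{\pr{\nu,z}}$, $\nu\in P$, span the ring $\C[P]$ of
functions on the torus $\TT=\operatorname{Hom}(P,\C^\times)$. The subring
$A=\C[P]^W$ is a polynomial ring. Let $K$ be the field generated by
$X^\mu=q^{\pr{x,\mu}}$, $\mu\in P^\vee$. Let
$\DD=\bigoplus_{\nu\in P}KT^\nu$ be the algebra of difference operators,
where $T^\nu$ shifts $x$ by $\nu$. The shift-invariant functions form a
subfield $K_0\subset K$, generated by the $X^\mu$ with
$q^{\pr{P,\mu}}=1$. If $\ell=\infty$, then $K_0=\C$.

We order the group $P^\vee$ totally, so that positive coroots are positive.
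The exponent of the leading term of a nonzero rational function of $X$ is
called its degree.

\subsection{Macdonald operators}
For a minuscule or quasiminuscule weight $\pi$, the Macdonald operator with
$t_\alpha=q^{-m_\alpha}$ is
\begin{gather*}
D^\pi_m=\sum_{\tau\in W\pi}a_\tau T^\tau+a_0\,,\qquad
a_0=\sum_{\tau\in W\pi}\bigl(q^{-\pr{\tau,\rho^\vee}}-a_\tau\bigr),\\
a_\tau=\prod_{\alpha\in R}\ \prod_{0\le i<\pr{\tau,\alpha^\vee}}
\frac{[\pr{x,\alpha^\vee}+i-m_\alpha]}{[\pr{x,\alpha^\vee}+i]}\,.
\end{gather*}
The leading term of $a_\tau$ is the constant $q^{-\pr{\tau,\rho^\vee}}$, so
$a_0$ is zero or has negative degree.

\begin{definition}
The multiplicities are {\bf reduced} if $0\le 2m_\alpha<\ell$ for all
$\alpha$.
\end{definition}

For any $m$ there is a unique reduced $\bar m$ such that $\bar m_\alpha$ is
congruent to $m_\alpha$ or to $-1-m_\alpha$ modulo $\ell$ (equal to one of
them, if $\ell=\infty$).

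\begin{lemma}\label{gauge}
There is $g\in K^\times$ such that $D^\pi_m=\pm\,gD^\pi_{\bar m}g^{-1}$ for
all $\pi$.
\end{lemma}

\begin{proof}
Let $O$ be an orbit of roots, of multiplicity $k$. Replacing $k$ by
$k+\ell$ multiplies all $a_\tau$ and all $q^{-\pr{\tau,\rho^\vee}}$ by one
and the same power of $q^{\ell/2}=\pm1$.

Now let $k\ge0$. Conjugation by
$\prod_{\alpha\in O,\,\alpha>0}\prod_{|j|\le k}[\pr{x,\alpha^\vee}+j]$
replaces $k$ by $-1-k$ in every $a_\tau$, cf.\ \cite[Lemma 2.9]{Ch}. We
must check that $a_0$ is the same for $k$ and for $-1-k$, and we may take
$q$ generic. By $W$-invariance, $a_0$ has no poles on $X^{\alpha^\vee}=1$.
Its remaining poles, for quasiminuscule $\pi$, are simple and lie on
$X^{\tau^\vee}=q^{-1}$. In the residue, the root $\tau$ contributes
$[m_\tau][m_\tau+1]$. The other coroots come in pairs
$\alpha^\vee,\tau^\vee-\alpha^\vee$, whose numerators give
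$[y-m_\alpha][-1-y-m_\alpha]$ with $y=\pr{x,\alpha^\vee}$. None of these
products changes. So the difference of the two functions $a_0$ is a
$W$-invariant Laurent polynomial with only negative exponents, and hence is
zero.
\end{proof}

\section{Baker--Akhiezer functions}

\subsection{Existence and duality}
Let all $m_\alpha\ge0$. We regard $e=q^{\pr{x,z}}$ as a symbol with
$T^\nu e=Z^\nu e$. Denote by $\MM$ the space of all $\phi\in K[P]$ such that
\begin{equation}\label{tw}
\phi(s_\alpha Z)=X^{j\alpha^\vee}\phi(Z)\quad\text{when }Z^\alpha=q^j
\qquad(\alpha\in R,\ 1\le j\le m_\alpha).
\end{equation}
These are the Baker--Akhiezer conditions for $\phi e$, and $\MM e$ is a
$\DD$-module. Put
$$
\mathcal N=\operatorname{conv}(W\rho)\,,\qquad
\Delta(x)=\prod_{\alpha>0}\prod_{j=1}^{m_\alpha}[j-\pr{x,\alpha^\vee}]\,.
$$
For $\ell=\infty$, the results of \cite[Theorem 3.7, Proposition 4.4,
Theorem 4.7, Corollary 4.8]{Ch} give a unique $\Psi\in\MM$, a Laurent
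polynomial in $X$ and $Z$, with the following properties.
\begin{enumerate}
\item[(1)] Its Newton polytope in $Z$ is $\mathcal N$, and the coefficient
of $Z^{w\rho}$ is $\Delta(w^{-1}x)$.
\item[(2)] The function $\psi=\Psi e$ satisfies
$D^\pi_m\psi=\mathfrak m_\pi\psi$, where
$\mathfrak m_\pi=\sum_{\tau\in W\pi}Z^\tau$.
\item[(3)] Interchanging $x$ and $z$ gives the function $\psi$ of $R^\vee$.
\end{enumerate}

Call $\phi\in K[P]$ \emph{wide} if, for every $\alpha$, each coset of
$\Z\alpha$ containing an exponent of $\phi$ contains two exponents that
differ by at least $m_\alpha\alpha$. The Newton polytope of a nonzero wide
polynomial has $\mathcal N$ as a Minkowski summand \cite[Lemma 3.3]{Ch}.
This geometric fact does not involve $q$.

\begin{lemma}\label{wide}
If $m$ is reduced, then every element of $\MM$ is wide.
\end{lemma}

\begin{proof}
The conditions for $\alpha$ hold separately on each coset of $\Z\alpha$.
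For a sum $\sum_{i=0}^{m_\alpha-1}c_iZ^{\nu+i\alpha}$ they read
$$
\sum_ic_i\bigl(X^{j\alpha^\vee}q^{ij}-q^{-j(i+\pr{\nu,\alpha^\vee})}\bigr)=0,
\qquad j=1,\dots,m_\alpha\,.
$$
The leading coefficient of the determinant is $\det(q^{ij})$, which is
nonzero because $q,\dots,q^{m_\alpha}$ are distinct. So all $c_i$ vanish.
\end{proof}

\begin{theorem}\label{exist}
For all $m_\alpha\ge0$ the coefficients of $\Psi$ are Laurent polynomials
in a root of $q$. Thus $\Psi$ is defined for every $q\in\C^\times$, and it
satisfies \eqref{tw} and {\rm(1)--(3)}.
\end{theorem}

\begin{proof}
Treat a suitable root $p$ of $q$ as a variable. Being the unique solution
of a linear system, $\Psi$ is rational in $p$. Fix $p_0\ne0$ and let
$\mathcal O$ be the localization of $\C[p^{\pm1}][P^\vee]$ at the prime
$p-p_0$. Write $\Psi=(p-p_0)^r\Phi$, where $\Phi\in\mathcal O[P]$ has
nonzero reduction $\bar\Phi$.

Fix $\alpha$ and put $k=m_\alpha$. By \cite[Section 4.1]{Ch}, for each
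$\nu\in P$ the conditions for $\alpha$ have the solution
$$
\sum_{s=0}^k(-1)^sZ^{\nu+s\alpha}\prod_{j=1}^s\frac{[k-j+1]}{[j]}
\cdot\frac{[y-k+j-1]}{[y+j]}\,,\qquad y=\pr{x+\nu,\alpha^\vee}+k\,.
$$
Since $q$-binomial coefficients are Laurent polynomials, its coefficients
lie in $\mathcal O$, and the first and last are units. Division with
remainder, together with the proof of Lemma \ref{wide} for generic $q$,
shows that $\Phi$ is an $\mathcal O$-linear combination of these solutions.
Hence $\bar\Phi$ is wide, and its Newton polytope is all of $\mathcal N$.
As $\Delta$ is a unit of $\mathcal O$, this forces $r=0$.
\end{proof}

We shall need the evaluation formula of \cite{CE}:
\begin{equation}\label{ev}
Z^{-\rho}\,\Psi\big|_{x=-\rho}=\Delta(-\rho)\,.
\end{equation}
To see it, note that the conditions in $x$ provided by (3) give
$\psi(w\rho,z)=\psi(ws_{\alpha_i}\rho,z)$ for $i\ge1$. Therefore
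$\psi(\rho,z)=\psi(-\rho,z)$. The exponents of the two sides lie in
$\rho+\mathcal N$ and $-\rho+\mathcal N$, and these polytopes meet only at
$0$.

\subsection{The spectral module}
From now on {\bf the multiplicities are reduced}. By Lemma \ref{gauge} this
is no restriction on the operators.

\begin{prop}\label{mod}
{\rm(i)} The map $L\mapsto L\psi$ is a bijection from $\DD$ to $\MM e$.

{\rm(ii)} The elements of $\MM$ do not vanish simultaneously on any divisor
of the torus $\operatorname{Spec}K[P]$.
\end{prop}

\begin{proof}
(i) We argue as in \cite[Lemma 5.2]{Ch}. Injectivity follows by looking at
a vertex of the Newton polytope. By Lemma \ref{wide}, any vertex of the
Newton polytope of $\phi\in\MM$ is a vertex of a translate
$\nu+\mathcal N$, $\nu\in P$, contained in that polytope. Subtracting a
multiple of $T^\nu\psi$ from $\phi e$ removes the vertex. After finitely
many steps we reach zero.

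(ii) Let $\Sigma$ be the union of the divisors $Z^\alpha=q^j$ in
\eqref{tw}. No two of them share a component, because $2m_\alpha<\ell$. An
equation of $\Sigma$ belongs to $\MM$, so it is enough to consider a
component $C$ of $Z^\alpha=q^j$. Let $g$ vanish on all components of
$\Sigma$ except $C$. Then $g+X^{j\alpha^\vee}s_\alpha g$ belongs to $\MM$
and equals $g$ on $C$.
\end{proof}

\section{Algebraic integrability}

Let $\RR\subset\C[P]$ be the ring of all $f$ such that
\begin{equation}\label{qi}
f(s_\alpha Z)=f(Z)\quad\text{when }Z^\alpha=q^j
\qquad(\alpha\in R,\ 1\le j\le m_\alpha).
\end{equation}
It contains $A$ and a nonzero ideal of $\C[P]$, so it is finitely generated
and its normalization is $\C[P]$.

\begin{theorem}[Algebraic integrability]\label{alg}
Let $q\in\C^\times$ be arbitrary. For every $f\in K_0\otimes\RR$ there is a
unique $D_f\in\DD$ with $D_f\psi=f\psi$, and $D_{\mathfrak m_\pi}=D^\pi_m$.
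The map $f\mapsto D_f$ is an isomorphism of $K_0\otimes\RR$ onto the
centralizer in $\DD$ of the family of Macdonald operators.
\end{theorem}

\begin{proof}
Multiplication by $f$ preserves $\MM e$ and commutes with $\DD$. So
Proposition \ref{mod}(i) gives the operators $D_f$ and shows that
$f\mapsto D_f$ is an injective homomorphism into the centralizer.

We claim that the solutions $\phi\in K(Z)$ of the equations
$D^\pi_m(\phi e)=\mathfrak m_\pi\phi e$ form a line over $K_0(Z)$. If a
nonzero solution has degree $\mu$ in $X$, then comparison of leading terms
gives
$$
\sum_{\tau\in W\pi}q^{\pr{\tau,\mu-\rho^\vee}}Z^\tau=\sum_{\tau\in W\pi}Z^\tau.
$$
The orbits $W\pi$ together generate $P$, so $X^{\mu-\rho^\vee}\in K_0$. If
$\ell=\infty$, all nonzero solutions thus have the same degree, and the
claim follows. If $\ell<\infty$, then $K(Z)$ is a finite direct sum of lines
$X^\mu K_0(Z)$, and elements of different lines have different degrees. The
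projection to $X^{\rho^\vee}K_0(Z)$ is then injective on solutions, and the
claim follows again.

Now let $L$ lie in the centralizer. Then $L\psi=f\psi$ with $f\in K_0(Z)$,
and $f\MM e=\DD L\psi\subset\MM e$. Since $\MM$ is a finite module over
$K\otimes A$, the function $f$ is integral over $K\otimes A$. So
$f\in K_0[P]$. For $\phi\in\MM$ both $\phi$ and $f\phi$ satisfy \eqref{tw},
and Proposition \ref{mod}(ii) shows that $f$ satisfies \eqref{qi}.
\end{proof}

If $\ell<\infty$, then $Z^{\ell\nu}\in\RR$ for all $\nu\in P$. The
corresponding operators are $\pm T^{\ell\nu}$.

\section{The threshold $\ell>h(m)$}

\subsection{Local data}
For a point $Z\in\TT$ put
$$
\Gamma_Z=\{\alpha\in R\mid Z^\alpha=q^j\text{ for some integer }j
\text{ with }|j|\le m_\alpha\}.
$$
The integer $j=j(\alpha)$ is unique. We call $Z$ {\bf tame} if $j$ is the
restriction to $\Gamma_Z$ of a linear function $\pr{\cdot,v}$. In that case
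we can take $v$ rational and, by averaging, invariant under the stabilizer
$W_Z$.

\begin{lemma}\label{coc}
The point $Z$ is tame if and only if there is a map
$c\colon W\to\C\otimes Q^\vee$ such that
\begin{equation}\label{cocy}
c(ws_\alpha)-c(w)=j(\alpha)\,w\alpha^\vee\qquad(w\in W,\ \alpha\in\Gamma_Z).
\end{equation}
This is so whenever some $\phi\in\MM$ is nonzero at all points of $WZ$.
\end{lemma}

\begin{proof}
Given $v$, take $c(w)=-wv$. Given $c$, put
$v=-|W|^{-1}\sum_ww^{-1}c(w)$; then $v-s_\alpha v=j(\alpha)\alpha^\vee$.
Given $\phi$, let $c(w)$ be the degree of $\phi(wZ)\in K$ and use
\eqref{tw}.
\end{proof}

A hat will denote completion at the maximal ideal of $A$ defined by the
orbit $WZ$. The ring $\RR$ is the kernel of a map of finite $A$-modules.
Hence $\widehat\RR$ consists of the formal functions $F$ near $WZ$ that
satisfy \eqref{qi}. The same applies to $\MM$ and \eqref{tw}. For $u$ in the
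Lie algebra of $\TT$ put $F_w(u)=F(w(Z\exp u))$. Then \eqref{qi} becomes
\begin{equation}\label{loc}
F_w\equiv F_{ws_\alpha}\pmod{\pr{\alpha,u}}\qquad(w\in W,\ \alpha\in\Gamma_Z).
\end{equation}
For $j(\alpha)=0$ this congruence holds automatically.

\subsection{Rank and deformations}
The \emph{rank} of the eigenvalue problem at a maximal ideal
$\mathfrak p\subset\RR$ is
$$
\dim_K\ \DD\Big/\sum_{f\in\mathfrak p}\DD D_f\ =\ \dim_K\MM/\mathfrak p\MM\,.
$$
Let $\RR'\subset\C[p^{\pm1}][P]$ be defined by \eqref{qi} with a variable
$p$ in place of $q$. We say that $f\in\RR$ \emph{deforms} if it is the
value at $p=q$ of an element of $\RR'$.

\begin{theorem}\label{thr}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\ell>h(m)$.
\item[(b)] $\Psi(\cdot,Z)\ne0$ for every $Z\in\TT$.
\item[(c)] Every point of $\TT$ is tame.
\item[(d)] The rank equals one at every maximal ideal of $\RR$.
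\item[(e)] Every element of $\RR$ deforms.
\item[(f)] Either $\ell=\infty$, or all the monomials $Z^{\ell\nu}$ deform.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We have $\pr{\rho,\alpha^\vee}+m_\alpha\le h(m)$ for
$\alpha>0$. For a long coroot this follows from \eqref{h} applied to
$R^\vee$. For a short coroot use in addition that its difference from the
highest coroot involves a short simple coroot. So
$\Delta(-\rho)=\prod[j+\pr{\rho,\alpha^\vee}]\ne0$, and \eqref{ev} gives
(b).

(b)$\Rightarrow$(c). This is Lemma \ref{coc}.

(c)$\Rightarrow$(a). Suppose $\ell\le h(m)$. Assume first that the long
roots have positive multiplicity. By inspection, the values of $b_i$ at the
nodes with $m_{\alpha_i}>0$ fill an interval $\{1,\dots,b\}$. Therefore
every integer between $0$ and $h(m)$ has the form $\sum b_iz_i$ with
integers $0\le z_i\le m_{\alpha_i}$. Write $\ell$ in this way. There is a
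point $Z$ with $Z^{\alpha_i}=q^{z_i}$ for $i=0,\dots,n$. It is not tame,
since $\sum b_i\alpha_i=0$ while $\sum b_ij(\alpha_i)=\ell$.

If the long roots have multiplicity zero, apply this construction to the
system of short roots, which has the same rank and the same $h(m)$. That
system is irreducible, since otherwise it is a sum of copies of $A_1$ and
$h(m)=2m_\alpha<\ell$.

(c)$\Rightarrow$(d). The function $c(w)=-wv$ depends only on $wZ$. Subtract
from each of its values a fixed representative of its class modulo
$Q^\vee$. This preserves \eqref{cocy} and makes all the values lie in
$Q^\vee$. Multiplication by $X^{c(w)}$ near $wZ$ then maps the completion of
$K\otimes\RR$ isomorphically onto $\widehat\MM$.

(d)$\Rightarrow$(c). By Nakayama's lemma, one element $\phi\in\MM$
generates $\MM$ near the orbit $WZ$. If $\phi$ vanished at a point of the
orbit, it would vanish on a divisor through that point, and so would all of
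$\MM$. This contradicts Proposition \ref{mod}(ii). Now use Lemma \ref{coc}.

(c)$\Rightarrow$(e). Surjectivity of $\RR'\to\RR$ may be checked on
completions. Put $p=q\exp\epsilon$ and parametrize a neighbourhood of $wZ$
by $w(Z\exp(u+\epsilon v))$. In these coordinates the conditions defining
$\RR'$ are \eqref{loc}, and they do not involve $\epsilon$. So the
completion of $\RR'$ is $\widehat\RR[[\epsilon]]$.

Clearly (e) implies (f). To prove (f)$\Rightarrow$(c) we may assume
$\ell<\infty$. For $\nu$ in a basis of $P$, let $f_\nu\in\RR'$ deform
$Z^{\ell\nu}$. Define $c(w)$ by requiring the linear part of
$\log f_\nu(q\exp\epsilon,w(Z\exp u))$ to be
$\ell\pr{\nu,wu+\epsilon c(w)}$. The linear parts for $w$ and $ws_\alpha$
agree on the hyperplane $\pr{\alpha,u}=j(\alpha)\epsilon$. This is
\eqref{cocy}.
\end{proof}

\section{The Cohen--Macaulay property}

Call a root $\alpha$ {\bf saturated} if $2m_\alpha+1=\ell$. When only one of
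two orbits of roots is saturated, let $k$ be the multiplicity of the other.
Put
$$
h^*=\begin{cases}
h(m)&\text{if $n\ge3$ and no root is saturated},\\
(2n-2)k&\text{if $R=B_n$, $n\ge3$, and exactly the short roots are saturated},\\
nk&\text{if $R=C_n$, $n\ge4$, and exactly the long roots are saturated},\\
4k&\text{if $R=F_4$ and exactly the short roots are saturated},\\
0&\text{in all other cases}.
\end{cases}
$$

\begin{theorem}\label{cm}
The ring $\RR$ is Cohen--Macaulay if and only if $\ell>h^*$. In this case it
is Gorenstein, and it is a free $A$-module of rank $|W|$. In particular,
this holds for every $q$ that is not a root of unity.
\end{theorem}

\begin{example}
Take the Ruijsenaars system of $N$ particles, so that $R=A_{N-1}$. All
integrals deform if and only if $\ell>Nm$. The ring $\RR$ fails to be
Cohen--Macaulay exactly when $N\ge4$ and $2m+2\le\ell\le Nm$.
\end{example}

The proof occupies the rest of the paper.

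\subsection{A local criterion}
Let $S$ be the ring of polynomials in $u$; the roots are linear forms in
$S$. For a set $\Gamma=-\Gamma\subset R$ and a $W$-module $V$ put
$$
M(\Gamma,V)=\{f\in S\otimes V\mid
f(u)=s_\alpha\bigl(f(u)\bigr)\text{ when }\pr{\alpha,u}=0,\ \alpha\in\Gamma\}.
$$
This is a reflexive graded $S$-module. We call $\Gamma$ {\bf good} if it is
free for all $V$, or equivalently for the regular representation. Here $W$
may be replaced by any subgroup containing the reflections in $\Gamma$. A
set of rank at most two is good, by reflexivity. An orthogonal union of good
sets is good, since the modules are tensor products.

\begin{lemma}\label{desc}
Let $N\subset W$ be a reflection subgroup that preserves $\Gamma$ and whose
roots lie in $\Gamma$. Let it act diagonally on $M=M(\Gamma,V)$. Then
$M=S\otimes_{S^N}M^N$.
\end{lemma}

\begin{proof}
Both sides are reflexive, so it suffices to compare them at a prime of
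height one. There $N$ may be replaced by the inertia group, which is trivial
or is generated by some $s_\alpha$ with $\alpha\in\Gamma$. In the second case
$M$ is locally generated by $V^+$ and $\alpha V^-$, where $V^\pm$ are the
eigenspaces of $s_\alpha$. These generators are invariant.
\end{proof}

\begin{prop}\label{crit}
The ring $\RR$ is Cohen--Macaulay if and only if all the sets $\Gamma_Z$ are
good. It is then Gorenstein and free over $A$.
\end{prop}

\begin{proof}
The group $W_Z$ is generated by reflections, and its roots are those with
$Z^\alpha=1$, by Steinberg's theorem \cite[Chapter 2]{Hu}. Let
$M=M(\Gamma_Z,\C W)$. By \eqref{loc}, $\widehat\RR=\widehat M^{W_Z}$ and
$\widehat A=\widehat S^{W_Z}$. So
$\widehat M=\widehat S\otimes_{\widehat A}\widehat\RR$ by Lemma \ref{desc}.
Thus $\RR$ is projective over $A$ exactly when all $\Gamma_Z$ are good.
Projectivity is equivalent to the Cohen--Macaulay property, and to freeness
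by the Quillen--Suslin theorem.

Put $\delta=\prod_{\alpha>0}\prod_{|j|\le m_\alpha}[\pr{\alpha,z}+j]$ and
consider the pairing
$$
\RR\times\RR\to A\,,\qquad
(f,g)\mapsto\delta^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,w(fg)\,.
$$
Pass to $\widehat M$ and localize at a prime of height one. If the prime is
not generated by a root in $\Gamma_Z$, the pairing is clearly perfect. At
$\alpha\in\Gamma_Z$ it is, up to units, a sum of copies of the pairing
$(aa'-bb')/\alpha$ on $\{(a,b)\mid a\equiv b\bmod\alpha\}$, which is
perfect. By reflexivity $\RR\cong\operatorname{Hom}_A(\RR,A)$ as
$\RR$-modules. So $\RR$ is Gorenstein whenever it is Cohen--Macaulay.
\end{proof}

\subsection{Reduction to rank two}
Let $R\ne G_2$. Write $\Gamma=\Gamma^+\sqcup(-\Gamma^+)$, where $\Gamma^+$
need not lie in a half-space, and let $d\colon\Gamma^+\to\mathbb Q_{>0}$.
For a plane $\Pi$ spanned by roots in $\Gamma$, let $R_\Pi$ be the smallest
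root system containing $\Gamma\cap\Pi$, and $W_\Pi$ its Weyl group. We impose
two conditions on every such plane.
\begin{enumerate}
\item[(P1)] On $\Gamma^+\cap\Pi$ we have $d=\pr{\cdot,v_\Pi}$, for a vector
$v_\Pi$ that is regular for $R_\Pi$.
\item[(P2)] $\Gamma^+$ contains both simple roots of the positive system
that $v_\Pi$ defines in $R_\Pi$.
\end{enumerate}
Since $R_\Pi$ has type $A_1\times A_1$, $A_2$ or $B_2$, condition (P2)
follows from
\begin{enumerate}
\item[(P2$'$)] together with each root, $\Gamma^+\cap\Pi$ contains all
positive roots of $R_\Pi$ of the same length that lie below it in the
dominance order.
\end{enumerate}
Choose a regular vector $\xi$ for which all $d(\beta)\pr{w\xi,\beta^\vee}$
are integers. For $\eta\in\C^\times$ let $M_\eta$ be the module of functions
$f\colon W\to S$ such that
\begin{equation}\label{eta}
f(w)\equiv\eta^{d(\beta)\pr{w\xi,\beta^\vee}}f(s_\beta w)\pmod\beta
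\qquad(w\in W,\ \beta\in\Gamma^+).
\end{equation}
The substitution $f(w)=\eta^{\pr{w\xi,v}}g(w)$ replaces $d$ by
$d-\pr{\cdot,v}$.

\begin{lemma}\label{free}
Under {\rm(P1)} and {\rm(P2)}, the module $M_\eta$ is free for all but
finitely many $\eta$.
\end{lemma}

\begin{proof}
First fix $\Pi$ and a coset of $W_\Pi$. For $w$ in the coset let $I(w)$ be
the set of positive $\beta\in R_\Pi$ with $\pr{w\xi,\beta^\vee}>0$. Its size
is the length function of the coset. Let $p_w$ be the product of the roots in
$I(w)\cap\Gamma$. We claim that there is a function $g$ on the coset such that
$g(w')\equiv g(s_\beta w')\bmod\beta$ for $\beta\in\Gamma\cap\Pi$, that
$g(w)=p_w$, and that $g$ vanishes at all other elements of length at most
$|I(w)|$.

If $I(w)\subset\Gamma$, take the equivariant Schubert class \cite{KK}. If
$\Gamma^+\cap\Pi$ has no root outside $I(w)$, let $g$ be supported at $w$. If
it has exactly one such root $\gamma$, put $g=p_w$ at $w$ and $s_\gamma w$,
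and $g=0$ elsewhere. By (P2), just one case remains. In it $R_\Pi=B_2$, with
positive roots $\alpha,\gamma,\gamma',\beta$ in angular order, only $\gamma'$
is missing from $\Gamma$, and $I(w)=\{\gamma',\beta\}$. Rescale $\gamma$ so
that $\gamma\equiv\beta\bmod\alpha$. Put $g=\beta$ at $w$ and $s_\gamma w$,
put $g=\gamma$ at $s_\alpha w$ and $s_\alpha s_\gamma w$, and put $g=0$
elsewhere. This proves the claim.

Now treat $\eta$ as a variable. It suffices to impose \eqref{eta} for those
pairs $w,\beta$ with positive exponent. Let $E$ be the $S[\eta]$-module so
defined. Then $E/\eta E$ embeds in $F=\bigoplus_wSe_w$, where $e_w$ is
supported at $w$ and has there the value
$$
\prod_{\beta\in\Gamma^+,\ \pr{w\xi,\beta^\vee}>0}\beta\,.
$$
In a dihedral group a longer element is greater in the Bruhat order, so it
has a greater value of $\pr{w\xi,v_\Pi}$. Consider the function
$w'\mapsto\eta^{\pr{w'\xi-w\xi,v_\Pi}}g(w')$, extended by zero and multiplied
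by all roots of $\Gamma^+\setminus\Pi$. It belongs to $E$, and modulo $\eta$
it is $e_w$ times a product of roots outside $\Pi$. Hence $E/\eta E$ and $F$
coincide on the open set $U\subset\operatorname{Spec}S$ obtained by removing
the intersections of root hyperplanes of codimension at least three. (If
$\Gamma$ has rank at most one, the lemma is obvious.)

We have $H^0(U,\mathcal O_U)=S$ and $H^1(U,\mathcal O_U)=0$. So $e_w$ lifts
successively to sections of $E/\eta^rE$ over $U$, for all $r$. Taking
homogeneous components, we obtain solutions of \eqref{eta} with coefficients
in $\C[[\eta]]$ which reduce to the $e_w$ and have the same degrees. Their
determinant is nonzero. In each degree \eqref{eta} is a finite linear system
over $\C(\eta)$. So solutions of these degrees with nonzero determinant exist
over $\C(\eta)$, and hence for all but finitely many values of $\eta$.

The degrees add up to $|W||\Gamma^+|/2$, while the determinant of any $|W|$
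elements of $M_\eta$ is divisible by $\prod_{\beta\in\Gamma^+}\beta^{|W|/2}$.
By Cramer's rule our solutions form a basis.
\end{proof}

\begin{cor}\label{tamegood}
If $Z$ is tame, then $\Gamma_Z$ is good.
\end{cor}

\begin{proof}
We may assume $n\ge3$. Let $j=\pr{\cdot,v}$ and let $v'$ be a regular
rational vector close to $v$. Put $d=\pr{\cdot,v'}$, and let $\Gamma^+$ be
the part of $\Gamma_Z$ where $d>0$. A root $\alpha\in R_\Pi$ is an integral
combination of roots in $\Gamma_Z$. So $\pr{\alpha,v}$ is an integer,
$Z^\alpha=q^{\pr{\alpha,v}}$, and $\alpha\in\Gamma_Z$ if and only if
$|\pr{\alpha,v}|\le m_\alpha$. This gives (P2$'$). Since $d$ is linear,
$M_\eta\cong M(\Gamma_Z,\C W)$.
\end{proof}

\subsection{Obstructions}
For the reflection representation $V$, the module $M(\Gamma,V)$ consists of
the vector fields tangent to the hyperplanes of $\Gamma$. So a good set
defines a free arrangement. We use two necessary conditions for freeness. By
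Yuzvinsky's theorem \cite{Yu}, a free arrangement is \emph{formal}: all
linear relations among its defining forms follow from relations among
coplanar forms. By Terao's theorem \cite{OT}, its characteristic polynomial
has integer roots.

Let $R'\subset R$ be a parabolic subsystem. Every set $\Gamma_Z$ that occurs
for $R'$ also occurs for $R$: give generic values to $Z$ on the remaining
simple roots.

\begin{prop}\label{bad}
Suppose that $n\ge3$, no root is saturated and $\ell\le h(m)$. Then some
$\Gamma_Z$ is not good.
\end{prop}

\begin{proof}
Suppose first that $\ell$ exceeds the value of $h$ for every irreducible
parabolic subsystem of rank two. By Theorem \ref{thr} for these subsystems,
the function $j$ is linear on each plane, at every point $Z$. By the same
theorem for $R$, some $Z$ is not tame. Then $\Gamma_Z$ is not formal.

Otherwise we may pass to a parabolic subsystem and assume that $R$ is
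$A_3=D_3$, $B_3$ or $C_3$. Let $k$ be the multiplicity of
$\pm\varepsilon_i\pm\varepsilon_j$, and $l$ that of the roots proportional to
$\varepsilon_i$, with $l=0$ for $D_3$. Then
$$
\ell\ge2k+2\,,\qquad \ell\ge2l+2\,,\qquad \ell\le\max(3k,\,2k+2l)\,,
$$
and in particular $k\ge1$. We shall find a set $\Gamma_Z$ of one of the
following two kinds.
\begin{enumerate}
\item[(I)] It contains neither $\varepsilon_1\pm\varepsilon_3$ nor a multiple
of $\varepsilon_2$, and it contains two independent roots in each of the
planes $\pr{\varepsilon_1,\varepsilon_2}$ and
$\pr{\varepsilon_2,\varepsilon_3}$.
\item[(II)] Up to scalars, it consists of $\varepsilon_1$, $\varepsilon_2$,
$\varepsilon_1-\varepsilon_2$, $\varepsilon_3\pm\varepsilon_1$,
$\varepsilon_3\pm\varepsilon_2$.
\end{enumerate}
A set of kind (I) with $N$ hyperplanes has $N-3$ independent relations, of
which only $N-4$ come from coplanar forms. A set of kind (II) has five triple
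and six double intersections, so its characteristic polynomial is
$(y-1)(y^2-6y+10)$. Neither is good.

Applying an automorphism of $\C$, assume $q=\exp(2\pi i/\ell)$. Take
$Z^\alpha=\exp(2\pi i\pr{\alpha,z}/\ell)$ with real $z$. Then
$\alpha\in\Gamma_Z$ if and only if $\pr{\alpha,z}$ is an integer at distance
at most $m_\alpha$ from $\ell\Z$.

When $\ell\le4k$, let $g_1,\dots,g_4$ be the numbers
$\lfloor i\ell/4\rfloor-\lfloor(i-1)\ell/4\rfloor$, cyclically renumbered so
that $g_1+g_3\ge\ell/2$. Define $z$ by
\begin{equation}\label{sq}
z_2-z_1=g_1,\quad z_3-z_2=g_2,\quad z_2+z_1=g_3,\quad \ell-z_2-z_3=g_4.
\end{equation}
Here $0\le g_i\le k$, and each of $z_3\pm z_1$ is $\lfloor\ell/2\rfloor$ or
$\lceil\ell/2\rceil$. So $\Gamma_Z$ is of kind (I), unless it contains a
multiple of $\varepsilon_2$. This settles $D_3$.

Let $R=B_3$. If $\ell>4l$, then $\ell\le4k$, and \eqref{sq} works because
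$l<z_2<\ell/2$. If $\ell\le4l$, then $\ell\le2k+2l$, and $k\ge2$ when $\ell$
is odd. The number $s=\min(2l,\ell-k-1)$ therefore satisfies $s\ge k+1$ and
$s\ge2\lceil\ell/2\rceil-2k$. The point
$z=(\lfloor s/2\rfloor,\lceil s/2\rceil,\lfloor\ell/2\rfloor)$ gives kind
(II).

Let $R=C_3$. If $\ell>4k$, take $2z_2=\lfloor\ell/2\rfloor$, $z_1=z_2-k$,
$z_3=z_2+k$. Both $2z_1$ and $\ell-2z_3$ lie in $[0,l]$, and we get kind (I).
If $\ell\le4k$, then \eqref{sq} works unless $\ell=4a+2$ and $l=2a$. In that
case, for $k<2a$ use \eqref{sq} with $g=(a,a,a+1,a+1)$, which gives kind (I).
For $k=2a$ the point $z=(\frac12,\,2a+\frac12,\,a+\frac12)$ gives kind (II).
\end{proof}

Theorem \ref{thr}, Corollary \ref{tamegood} and Propositions \ref{crit} and
\ref{bad} prove Theorem \ref{cm} when $n\le2$ or when no root is saturated.

\section{The case $t_\alpha^2=q$}

In this section $n\ge3$ and some roots are saturated, so $\ell$ is odd.

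\subsection{Necessity}
Suppose $\ell\le h^*$. For $R=C_n$ apply Proposition \ref{bad} to the
parabolic subsystem $A_{n-1}$.

For $R=B_n$ or $F_4$, let $r\ge3$ be minimal with $\ell\le(2r-2)k$, and pass
to the parabolic subsystem $B_r$. Its long roots form $D_r$. There is a
character of the root lattice of $D_r$, with values in $q^\Z$, whose set
$\Gamma$ is not good. For $r=3$ it is given by \eqref{sq}. For $r>3$ we have
$\ell>4k$, and the non-tame point constructed in the proof of Theorem
\ref{thr} gives a set that is not formal. Extend this character so that all
$Z^{\varepsilon_i}$ lie in $-q^\Z$. As $\ell$ is odd, $\Gamma_Z$ contains no
short root, and so it is still not good.

\subsection{Removing the saturated roots}
Suppose $\ell>h^*$ and fix $Z$. The set $\Gamma_Z$ is contained in
$\{\alpha\mid Z^{\ell\alpha}=1\}$ and contains all its saturated roots. This
subsystem is conjugate to one given by a proper subdiagram of the extended
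Dynkin diagram \cite[Chapter 2]{Hu}. Let $R'$ be one of its irreducible
components. We must show that $\Gamma'=\Gamma_Z\cap R'$ is good.

Suppose $R'$ has no saturated root and has rank at least three. Then its
diagram lies in $D_n$ (for $R=B_n$), in $A_{n-1}$ (for $R=C_n$), or in $A_3$
(for $R=F_4$). Its value of $h$ is thus at most $h^*$, and $\Gamma'$ is good
by Theorem \ref{thr} and Corollary \ref{tamegood}.

It remains to consider $R'=R_1\sqcup R_2$, where
$\emptyset\ne R_1\subset\Gamma'$ is the set of saturated roots. Put
$\Gamma=\Gamma'\cap R_2$, $N=W(R_1)$ and $G=W(R')/N$. Let $H\subset S$ be the
space of $N$-harmonic polynomials. For a $W(R')$-module $V$, the space
$V'=(H\otimes V)^N$ is a $G$-module. By Lemma \ref{desc}, multiplication is an
isomorphism $S\otimes V'\to M(R_1,V)$. At a generic point of the hyperplane
of $\beta\in R_2$, the evaluation map $V'\to V$ is bijective and commutes with
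$s_\beta$. Hence
$$
M(\Gamma',V)\cong M(\Gamma,V')\,.
$$
So it suffices to prove that $M(\Gamma,V')$ is free for all irreducible
$G$-modules $V'$.

This is clear when $\dim V'=1$, which settles the case $|G|\le2$. There
remain two cases: $R_2=D_r$ with $G=S_r$, $r\ge3$, and $R'=F_4$ with $R_2=D_4$
and $G=S_3$. By Corollary \ref{tamegood} for $R_2$, we may assume that $j$ is
not linear on $\Gamma$.

Write $Z^\alpha=q^{\pr{\alpha,z}}$ on $R_2$, with $z$ a coweight of $R_2$.
Acting by the affine Weyl group, move $z$ into the fundamental alcove dilated
by $\ell$. Then $\Gamma$ corresponds to the positive affine roots whose value
at $z$ is at most $k$. If one affine simple root had a greater value, then
all these roots would be combinations of the other affine simple roots, and
$j$ would be linear. So {\it $\Gamma$ contains all the nodes of the extended
diagram of $R_2$}.

Let $G=S_3$. The positive roots of $R_2$ fall into three classes of mutually
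orthogonal roots, one for each transposition. Let $E_1,E_2,E_3$ be the
products of the roots of $\Gamma$ in these classes. For the two-dimensional
representation $V'$, the module $M(\Gamma,V')$ is the module of syzygies of
$E_1,E_2,E_3$. The products over the full classes sum to zero, with suitable
signs. Indeed, they are the three differences $u_a^2-u_b^2$ for $D_3$, and the
three products $(u_a^2-u_b^2)(u_c^2-u_d^2)$ for $D_4$. The extended diagram
contains a full class, say the first. Hence $E_1$ lies in the ideal generated
by the coprime elements $E_2,E_3$, and the module of syzygies is free.

Finally, if $G=S_r$ with $r\ge4$, then $rk\le h^*$. The next proposition
therefore completes the proof of Theorem \ref{cm}.

\subsection{The last case}

\begin{prop}
Let $R_2=D_r$, $r\ge4$, and $\ell>rk$. Then $M(\Gamma,\C S_r)$ is free.
\end{prop}

\begin{proof}
After sign changes we have $0\le z_1\le\dots\le z_r\le\ell/2$. Then
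$\Gamma=\pm\Gamma^+$, where for $i<j$ the set $\Gamma^+$ contains
\begin{align*}
\varepsilon_j-\varepsilon_i&\quad\text{if }z_j-z_i\le k\,,\\
\varepsilon_i+\varepsilon_j&\quad\text{if }z_i+z_j\le k\,,\\
-\varepsilon_i-\varepsilon_j&\quad\text{if }\ell-z_i-z_j\le k\,.
\end{align*}
As explained above, we may assume $z_1+z_2\le k$ and
$\ell-z_{r-1}-z_r\le k$. The sum
$$
(z_1+z_2)+\sum_{c=2}^{r-1}(z_{c+1}-z_{c-1})+(\ell-z_{r-1}-z_r)=\ell
$$
has $r$ terms, so $z_{c+1}-z_{c-1}>k$ for some $c$. Consequently each root of
$\Gamma^+$ is either \emph{left}, involving only indices $\le c$, or
\emph{right}, involving only indices $\ge c$. The roots
$\varepsilon_i+\varepsilon_j$ are left and the roots
$-\varepsilon_i-\varepsilon_j$ are right.

\medskip\noindent{\it Step 1: a free twisted module.}
Enlarge $\Gamma^+$ inside $B_r$ by the left roots $\varepsilon_i$, $i<c$, and
the right roots $-\varepsilon_j$, $j>c$. Choose a rational $z'$ close to $z$
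with $0<z_1'<\dots<z_r'<\ell/2$. Put $d=\pr{\cdot,z'}$ on left roots and
$d=\pr{\cdot,z'-\frac\ell2(1,\dots,1)}$ on right roots.

A plane spanned by left roots contains no right root and satisfies (P1) and
(P2$'$). The same holds with left and right interchanged. A plane spanned by
a left root and a right root contains no other root of our set. The scalar
product of these two roots is nonpositive, so (P1) and (P2) hold. By Lemma
\ref{free}, $M_\eta$ is free for some real $\eta>1$.

\medskip\noindent{\it Step 2: tensor notation.}
Let $L_a$ be the space of functions on $\{\pm\xi_a\}$ and let
$L=\bigoplus_aL_a$. Through $w\mapsto w\xi$, the functions on $W(B_r)$ form
the space
$$
\bigoplus_{\pi\in S_r}L_{\pi(1)}\otimes\dots\otimes L_{\pi(r)}
\subset L^{\otimes r}.
$$
Define involutions of $L$ by $(\sigma g)(y)=g(-y)$ and
$(\sigma'g)(y)=\eta^{-\ell y}g(-y)$. Their fixed spaces $L^+$ and $L'^+$ are
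complementary, and this is so in each $L_a$. Let $P_{ij}$ interchange two
tensor factors. After the substitution $f(w)=\eta^{\pr{w\xi,z'}}g(w)$, the
conditions defining $M_\eta$ on the hyperplanes of our roots become
\begin{align*}
g&=P_{ij}g&&\text{for }\varepsilon_j-\varepsilon_i\,,\\
g&=\sigma_i\sigma_jP_{ij}g&&\text{for }\varepsilon_i+\varepsilon_j\,,&
g&=\sigma_ig&&\text{for }\varepsilon_i\,,\\
g&=\sigma_i'\sigma_j'P_{ij}g&&\text{for }-\varepsilon_i-\varepsilon_j\,,&
g&=\sigma_j'g&&\text{for }-\varepsilon_j\,.
\end{align*}

\medskip\noindent{\it Step 3: removing the twist.}
Let $\bar\sigma$ be the involution equal to $1$ on $L^+$ and to $-1$ on
$L'^+$. Then $\bar\sigma=(1+\nu)\sigma(1-\nu)$ for a map
$\nu\colon L\to L^+$ that kills $L^+$ and preserves each $L_a$. Note that
$\nu^2=0$ and $\sigma\nu=-\nu\sigma$. For $i\le c$ put
$$
B_i=1+(1-u_c/u_i)\,\nu\,,
$$
so that $B_c=1$, and apply $B_i$ in the $i$-th tensor factor.

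On $u_i=u_j$ we have $B_i=B_j$. On $u_i=-u_j$ we have
$B_i\sigma=\bar\sigma B_j$. For $i<c$ the condition on $u_i=0$ defines the
lattice $SL^++u_iSL$ in the $i$-th factor, and $B_i^{\pm1}$ preserve this
lattice. Along all other divisors the transformation is regular and
invertible. It does not affect the conditions for right roots, because it acts
trivially in the factors $\ge c$. Our modules are determined in codimension
one, so replacing $\sigma$ by $\bar\sigma$ gives an isomorphic module. In the
same way, a transformation in the factors $>c$ replaces $\sigma'$ by
$-\bar\sigma$.

The resulting free module is graded by the number of tensor factors lying in
$L'^+$. Consider the direct summand in which all factors lie in $L^+$. Its
elements take values in $\C S_r$. They satisfy $g=P_{ij}g$ on the hyperplanes
of $\Gamma$, and they are divisible by $u_j$ for $j>c$; there are no other
conditions. This summand is therefore
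$u_{c+1}\cdots u_r\,M(\Gamma,\C S_r)$. A graded direct summand of a free
module is free.
\end{proof}

\end{document}
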